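\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Weak Limits of Wave Maps in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak limits of wave maps and of their Ginzburg--Landau approximations are studied for an arbitrary
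closed target in an arbitrary space dimension. The error in the limit equation is shown to be a
measure that is absolutely continuous with respect to the concentration measure of the kinetic
energy, and that vanishes on sets of codimension two. Hence the limit is a wave map whenever the
kinetic energy densities are equi-integrable, however the spatial gradients concentrate. Two
unconditional results are also obtained, for all targets and all finite-energy data. The damped
Ginzburg--Landau system tends to the harmonic map heat flow when its inertia and its penalty
parameter vanish at unrelated rates, and the wave map equation with an arbitrarily high speed limit
has global weak solutions.

\smallskip\noindent
Keywords: wave maps, weak compactness, singular limit. 35L71, 35B25, 58E20.
\end{abstract}
\maketitle

\section{Introduction}
Fields that take values in a manifold occur in models of magnetism, liquid crystals and particle
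physics. The simplest hyperbolic equation for such a field is the wave map equation
\begin{equation}\label{eq:wm}
\Box u:=u_{tt}-\Delta u\ \perp\ T_uN,\qquad u:\RR^{1+d}\to N,
\end{equation}
where $N\subset\RR^m$ is a smooth closed submanifold. Smooth solutions can break down, so one looks
for weak solutions of finite energy. The natural candidates are the limits as $\eps\to0$ of solutions
of the Ginzburg--Landau system
\begin{equation}\label{eq:gl}
\Box u+\eps^{-2}\nabla F(u)=f,
\end{equation}
in which $F=\frac12\dist(\cdot,N)^2$ near $N$ and, for the moment, $f=0$. Conservation of energy
gives weak convergence of the first derivatives in $L^2$. Since \eqref{eq:wm} is quadratic in those
derivatives, the difficulty is to identify the equation satisfied by the limit.

Shatah \cite{Sha88} observed that when $N$ is a round sphere, \eqref{eq:wm} is equivalent to a system
of conservation laws that is stable under weak convergence. Freire \cite{Fre96} and Zhou \cite{Zho99}
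extended this to homogeneous targets. For general targets and $d=2$, Freire, M\"uller and Struwe
\cite{FMS97,FMS98} proved that weak limits of wave maps are wave maps, and M\"uller and Struwe
\cite{MS96} obtained global weak solutions. Their method uses the fact that in two dimensions the
scale-invariant local energy is small away from a thin concentration set. Sequences for which a
timelike derivative tends to zero are studied in \cite{ST10,Gri16}, again for $d=2$. When $d\ge3$ the
energy is supercritical and no longer controls the scale-invariant local energy. Existence of weak
solutions for general targets is then an open problem; see \cite{GW26} for a recent account.

Our main result locates the obstruction, for every target and in every dimension. Consider a sequence
$u_n$ with locally bounded energy, consisting of smooth wave maps or of solutions of \eqref{eq:gl}
with $\eps_n\to0$. Let $\mu$ be the tangential part of $\Box u$ for the weak limit $u$, and let
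\begin{equation}\label{eq:kappa}
\kappa:=\lim_{K\to\infty}\kappa_K,\qquad
\kappa_K:=\lim_{n\to\infty}|\prt_tu_n|^2\one_{\{|\prt_tu_n|>K\}}\,dx\,dt,
\end{equation}
be the concentration measure of the kinetic energy. We prove that
\begin{equation}\label{eq:main}
\mu\ll\kappa,\qquad\text{and}\qquad |\mu|(S)=0\quad\text{whenever $S$ has $\sigma$-finite
$\cH^{d-1}$ measure.}
\end{equation}
For instance, $u$ is a wave map if $\prt_tu_n$ is bounded in $L^p_{\rm loc}$ for some $p>2$, or merely
if $|\prt_tu_n|^2$ is equi-integrable. Nothing beyond the energy bound is assumed about the spatial
derivatives.

The proof starts from a monotonicity formula on Euclidean balls in space-time, whose error term is the
Newtonian potential of the kinetic energy. That potential need not be bounded, but the part of it that
comes from large velocities is small outside a set of small capacity. We remove this set by two
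cutoffs, one with small gradient in $L^2$ and one with small norm in $\BMO$. On what remains we use the
gauge method developed for harmonic maps by H\'elein, Evans, Bethuel and Rivi\`ere
\cite{Hel91,Eva91,Bet93,Riv07}, and for wave maps in \cite{FMS97,FMS98}.

Our other results concern the Cauchy problem. First, if the limit of \eqref{eq:gl} itself satisfies
$u_t\in L^1_tL^\infty_x$ then it is a wave map and the convergence is strong. The same argument gives
global weak solutions, for all targets and all finite-energy data, of the wave map equation with an
arbitrarily high bound imposed on $|u_t|$. Second, we determine the limit of
\begin{equation}\label{eq:two}
\sigma u_{tt}+u_t-\Delta u+\eps^{-2}\nabla F(u)=0
\end{equation}
as $\sigma$ and $\eps$ tend to zero. For $\sigma=0$, convergence to the harmonic map heat flow is due
to Chen and Struwe \cite{CS89}. For $\eps=0$ it was proved by Jiang, Luo, Tang and Zarnescu
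\cite{JLTZ} for smooth solutions with values in $\mathbb S^2$. We obtain it for every closed target
and for all time, with no relation between $\sigma$ and $\eps$.

We do not settle the existence problem for \eqref{eq:wm} itself. In view of \eqref{eq:main}, what
remains is the effect of kinetic energy that concentrates on sets larger than codimension two.

Examples are given in \S2. The result \eqref{eq:main} is stated precisely and proved in \S3, and the
Cauchy problems are treated in \S4. Throughout, $d\ge2$, $D=d+1$, $z=(t,x)$ and
$\prt=(\prt_t,\nabla)$. We write $\prt^0=-\prt_t$ and $\prt^j=\prt_j$, and sum over repeated indices.
The closed Euclidean ball in $\RR^D$ is $B_r(z)$, and $B_r=B_r(0)$.

\section{Examples}
The following sequences of smooth wave maps are all covered by \eqref{eq:main}. Their limits are
constant, but they show which kinds of behavior the proof has to allow. Let $\gamma$ be a unit-speed
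geodesic of $N$. Then $\gamma(w)$ is a wave map whenever $\Box w=0$.

The maps $u_n=\gamma(n^{-1}\sin n(x_1-t))$ have $\kappa=0$, although neither their time derivatives
nor their spatial gradients converge strongly.

Suppose that $\phi:\RR^2\to N$ is a nonconstant harmonic map of finite energy, and let $|c|<1$. The
energy of
\[
u_n=\phi\Big(\frac{n(x_1-ct)}{\sqrt{1-c^2}},\,nx_2\Big)
\]
concentrates on the plane $\{x_1=ct,\ x_2=0\}$, which has dimension $d-1$. If $c=0$ then $\kappa=0$,
and otherwise $\kappa$ is carried by that plane.

Finally, let $d\ge3$, let $w\ne0$ be a free wave with data in $C_c^\infty$, and let $\{z_j\}$ be
distinct points that are dense in $\RR^D$. Set
\[
u_n(z)=\gamma\Big(\sum_{j\le n}w\big((z-z_j)/r_n\big)\Big).
\]
The energy is $O(n^2r_n^{d-2})$, which tends to zero if $r_n\to0$ fast enough. Nevertheless the scaled
energy $r^{2-D}\int_{B_r(z_j)}|\prt u_n|^2$ stays bounded below for $r$ comparable to $r_n$. Thus, even
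when $\kappa=0$, there may be no open set on which the scaled energy is uniformly small. This is why
the exceptional sets used below depend on $n$.

\section{Compactness Result}

\subsection{Assumptions and notation}
Choose $\delta_0\in(0,\frac12)$ so that the nearest-point projection $\pi$ onto $N$ is smooth where
$\dist(\cdot,N)<3\delta_0$. Let $F$ be a smooth nondecreasing function of $\dist(\cdot,N)^2$ that equals
$\frac12\dist(\cdot,N)^2$ for $\dist\le\delta_0$ and is constant for $\dist\ge2\delta_0$. Let $\Pi(y)$
be the orthogonal projection onto $T_{\pi(y)}N$, multiplied by a cutoff with values in $[0,1]$ that
equals one for $\dist\le\delta_0$ and zero for $\dist\ge2\delta_0$. Then $\Pi\nabla F=0$ everywhere,
and
\begin{equation}\label{eq:tube}
\nabla F(y)=y-\pi(y),\qquad \Pi(y)^2=\Pi(y),\qquad \Pi'(y)[\nabla F(y)]=0
\qquad\text{if }\dist(y,N)<\delta_0 .
\end{equation}
The last identity holds because $\Pi$ is constant along normal segments.

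Let $\Omega\subset\RR^D$ be open. For $u\in H^1_{\rm loc}(\Omega;\RR^m)$, $f\in L^2_{\rm loc}$ and
compactly supported $\varphi\in H^1\cap L^\infty$, define
\begin{equation}\label{eq:R}
R_{u,f}(\varphi):=\int \prt^\alpha u\cdot\prt_\alpha\big(\Pi(u)\varphi\big)-f\cdot\Pi(u)\varphi\,dz .
\end{equation}
An $N$-valued map is a \emph{weak wave map with force} $f$ if $R_{u,f}$ vanishes on $C_c^\infty$. By
mollification it then vanishes on all the above $\varphi$. Since $\Pi\nabla F=0$, solutions of
\eqref{eq:gl} also satisfy $R_{u,f}=0$.

\begin{definition}\label{def:adm}
A triple $(u,\eps,f)$ with $u\in H^1_{\rm loc}$ and $f\in L^2_{\rm loc}$ is \emph{admissible} if the
following hold.
\begin{enumerate}
\item Either $\eps>0$ and $u$ solves \eqref{eq:gl}, or $\eps=0$ and $u$ is a weak wave map with
force $f$.
\item Let $e=\frac12|\prt u|^2+\eps^{-2}F(u)$, with the last term omitted when $\eps=0$. Then, in the
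sense of distributions,
\begin{equation}\label{eq:cons}
\begin{aligned}
\prt_te-\prt_j(u_t\cdot\prt_ju)&=f\cdot u_t,\\
\prt_t(u_t\cdot\prt_ju)-\prt_i(\prt_iu\cdot\prt_ju)+\prt_j(e-|u_t|^2)&=f\cdot\prt_ju .
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

The laws \eqref{eq:cons} hold for smooth wave maps. They are also automatic when $\eps>0$, because
then $\Box u\in L^2_{\rm loc}$ and they follow by mollifying $u$.

\begin{assumption}\label{as:seq}
The triples $(u_n,\eps_n,f_n)$ are admissible in $\Omega$, $\eps_n\to0$, and the energy densities $e_n$
are bounded in $L^1_{\rm loc}$. Moreover $u_n\wto u$ in $H^1_{\rm loc}$ and $f_n\wto f$ in
$L^2_{\rm loc}$.
\end{assumption}

Under this assumption $F(u_n)\to0$ in $L^1_{\rm loc}$, so $u$ is $N$-valued. We will often use the
following fact without comment: if $a_n\to a$ boundedly almost everywhere and $b_n\wto b$ in $L^2$, then
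$a_nb_n\wto ab$ in $L^2$.

We also need the div-curl theorem of \cite{CLMS93}, combined with the duality theorem of \cite{FS72}.
If $Y\in L^2(\RR^D;\RR^D)$ has zero Euclidean divergence, $\prt G\in L^2(\RR^D)$, and $h$ is bounded
with compact support, then
\begin{equation}\label{eq:clms}
\Big|\int h\;Y\cdot\prt G\Big|\le C\|h\|_{\BMO}\|Y\|_{L^2}\|\prt G\|_{L^2}.
\end{equation}
In this section $C$ depends only on $d$, $N$ and the fixed cutoff functions.

\subsection{A monotonicity formula}
The next lemma is a hyperbolic version of the monotonicity formula for stationary harmonic maps
\cite{Pri83}. The two laws in \eqref{eq:cons} are combined in such a way that the momentum density
cancels. As a result the error is quadratic in $u_t$.

\begin{lemma}\label{lem:mono}
If $(u,\eps,f)$ is admissible near $B_2(z)$ then, for $0<s\le1$,
\begin{equation}\label{eq:mono}
s^{2-D}\int_{B_s(z)}e\le C\int_{B_2(z)}e+C\int_{B_2(z)}\frac{|u_t|^2+|f||\prt u|}{|y-z|^{D-2}}\,dy .
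\end{equation}
\end{lemma}

\begin{proof}
Translate the center to the origin. Fix a smooth nonincreasing function $\phi$ that equals one on
$[0,1]$ and zero on $[2,\infty)$. For $0<r\le1$ put $\rho=|z|/r$ and $X=\phi(\rho)z$. Test the first law
in \eqref{eq:cons} with $X^0$, test the second with $X^j$, and add. Since $\prt_jX^0=\prt_tX^j$, the
terms containing $u_t\cdot\prt_ju$ cancel, and
\[
\int e\,\prt_\alpha X^\alpha=\int \prt_iu\cdot\prt_ju\,\prt_iX^j+|u_t|^2\prt_jX^j
-f\cdot X^\alpha\prt_\alpha u .
\]
Written out, this is
\[
\int e\,(D\phi+\rho\phi')=\int\phi\,\big(|\nabla u|^2+d|u_t|^2\big)
+\rho\phi'\,\frac{|x\cdot\nabla u|^2+|x|^2|u_t|^2}{|z|^2}-f\cdot X^\alpha\prt_\alpha u .
\]
Now $\phi'\le0$ and $|\nabla u|^2\le2e$. Hence $\Theta(r):=r^{2-D}\int e\,\phi(|z|/r)$ satisfies
\[
-\Theta'(r)=r^{1-D}\int e\,\big((D-2)\phi+\rho\phi'\big)
\le Cr^{1-D}\int_{B_{2r}}\big(|u_t|^2+|f||\prt u|\big).
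\]
Integrating from $s$ to $1$ and using $\int_{|y|/2}^\infty r^{1-D}dr=C|y|^{2-D}$ gives \eqref{eq:mono}.
\end{proof}

\subsection{A local estimate}
Fix $\xi\in C_c^\infty(\RR^D;[0,1])$ that is supported in $B_2$ and equals one on $B_1$. The next lemma
contains the main part of the argument.

\begin{lemma}\label{lem:loc}
For every $\delta\in(0,\delta_0)$ there are constants $\eta\in(0,\delta^2]$ and $C_\delta$ with the
following property. Let Assumption~\ref{as:seq} hold near $B_8$. Let $0<L\le\eta$, and set
\[
g_n:=\one_{B_8}\Big(|\prt_tu_n|^2\one_{\{|\prt_tu_n|>L\}}+|\prt u|^2\one_{\{|\prt u|>L\}}
+|f_n|^2+|f_n||\prt u_n|\Big).
\]
Suppose that for all $n$
\[
\int_{B_8}\big(e_n+|f_n|^2\big)\le E\le\eta\qquad\text{and}\qquad\int g_n\le k .
\]
Then every unit vector $b\in\RR^m$ satisfies
\begin{equation}\label{eq:loc}
|R_{u,f}(\xi b)|\le C\delta E+C_\delta\big(\sqrt{Ek}+k\big),
\end{equation}
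where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
The constant $\eta$ will be chosen in Step 2. We pass to subsequences freely. In particular we assume
that $\eps_n\le1$ and that $u_n\to u$ almost everywhere.

\emph{Step 1: the cutoffs.} Define the potentials
\[
U_n:=|z|^{2-D}*g_n,\qquad V_n:=|z|^{1-D}*\sqrt{g_n}.
\]
With $\eta_1:=\eta e^{-1/\delta}$, set
\[
\chi_n:=(1-U_n/\eta_1)_+\,(1-V_n/\eta)_+,\qquad
\tilde\chi_n:=\min\{1,\ \delta\log^+(\eta/U_n)\},
\]
where $\tilde\chi_n=1$ if $g_n\equiv0$. Then $\tilde\chi_n=0$ where $U_n\ge\eta$, and $\tilde\chi_n=1$
where $\chi_n\neq0$.

Let $\Delta_z$ be the Euclidean Laplacian of $\RR^D$. Testing $-\Delta_zU_n=c_Dg_n$ with $\min(U_n,a)$
gives $\|\prt\min(U_n,a)\|_{L^2}^2\le Cak$, first for smooth $g_n$ and then by approximation.
Plancherel's theorem gives $\|\prt V_n\|_{L^2}^2\le Ck$, and Young's inequality gives
$\int_{B_8}(U_n+V_n^2)\le Ck$. Hence both cutoffs belong to $H^1_{\rm loc}$, and
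\begin{equation}\label{eq:chi}
\|\prt\chi_n\|_{L^2(B_8)}+\|1-\chi_n\|_{L^2(B_8)}\le C_\delta\sqrt k .
\end{equation}

The mean of $|\cdot-y|^{2-D}$ over any ball is at most $C$ times its infimum over that ball, so the same
is true of $U_n$. By Jensen's inequality the mean of $\log U_n-\inf\log U_n$ over any ball is then at
most $\log C$, as in \cite{CR80}. Since $\tilde\chi_n$ is a $\delta$-Lipschitz function of $\log U_n$,
\begin{equation}\label{eq:chibmo}
\|\tilde\chi_n\|_{\BMO}\le C\delta .
\end{equation}

Finally, on $B_8$ both $|\prt_tu_n|^2+|f_n||\prt u_n|$ and $|\prt u|^2$ are at most $L^2+g_n$. We apply
Lemma~\ref{lem:mono} to $e_n$, and estimate the integral of $|\prt u|^2$ directly. This gives
\begin{equation}\label{eq:morrey}
s^{2-D}\int_{B_s(z)}\big(e_n+|\prt u|^2\big)\le C\eta
\qquad\text{if }z\in B_3,\quad U_n(z)<\eta,\quad 0<s\le1 .
\end{equation}

\emph{Step 2: distance from the target.} We claim that if $\eta$ is small enough then
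\begin{equation}\label{eq:near}
\dist(u_n,N)\le\delta\qquad\text{almost everywhere on }B_3\cap\{\chi_n\ne0\}.
\end{equation}
We may assume that $\eps_n>0$. Let $s=\theta\eps_n$ with $0<\theta\le1$, and let $\bar u$ be the mean of
$u_n$ over $B_s(z)$. The radial solution of $-\Delta_z\Gamma=\text{(Dirac mass)}-\one_{B_s}/|B_s|$ that
vanishes outside $B_s$ satisfies $|\Gamma|\le C|z|^{2-D}$ and $|\prt\Gamma|\le C|z|^{1-D}$. Convolve it
with the equation
\[
\Delta_zu_n=2\prt_t(\prt_tu_n)+\eps_n^{-2}\nabla F(u_n)-f_n .
\]
Since $\nabla F$ is bounded, we obtain for almost every $z\in B_3$
\[
|u_n(z)-\bar u|\le C\theta^2+C\int_{B_s(z)}\frac{|\prt_tu_n|+|f_n|}{|y-z|^{D-1}}\,dy
\le C\big(\theta^2+L+V_n(z)\big).
\]
If $\chi_n(z)\ne0$ then $V_n(z)<\eta$ and \eqref{eq:morrey} applies. By Poincar\'e's inequality, the mean
of $|u_n-\bar u|^2+\theta^2F(u_n)$ over $B_s(z)$ is then at most $C\eta$. Evaluating at a point where
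this function does not exceed its mean shows that $\dist(\bar u,N)\le C\sqrt\eta/\theta$, provided that
$\sqrt\eta/\theta$ is small. Thus $\dist(u_n(z),N)\le C(\theta^2+\sqrt\eta/\theta)$. Choosing first
$\theta$ and then $\eta$, both in terms of $\delta$, proves \eqref{eq:near}.

\emph{Step 3: a function with small mean oscillation.} Let $J\in C_c^\infty(\RR^m;\RR^m)$ be the
identity where $\dist(\cdot,N)\le\delta_0$, and set
\[
v_n:=J(u_n)-u,\qquad h_n:=\xi\tilde\chi_nv_n .
\]
These functions are uniformly bounded and tend to zero in $L^2(B_3)$. Also $v_n\wto0$ in $H^1(B_3)$. We
claim that
\begin{equation}\label{eq:hbmo}
\limsup_n\|h_n\|_{\BMO}\le C\delta .
\end{equation}
On a ball of radius $s\ge\delta$ the mean oscillation of $h_n$ is at most $C\delta^{-D}\|h_n\|_{L^1}$,
which tends to zero. A ball of radius $s<\delta$ on which $h_n$ does not vanish identically lies in
$B_3$ and contains a point $z$ with $U_n(z)<\eta$. By \eqref{eq:morrey} on $B_{2s}(z)$, the mean
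oscillation of $v_n$ on that ball is at most $C\sqrt\eta\le C\delta$. The same bound holds for $\xi$, and
for $\tilde\chi_n$ by \eqref{eq:chibmo}. Since all three factors are bounded, \eqref{eq:hbmo} follows.

\emph{Step 4: the gauge.} Write $\Pi_n=\Pi(u_n)$. The matrices
$A_{n,\alpha}:=\Pi_n\prt_\alpha\Pi_n-(\prt_\alpha\Pi_n)\Pi_n$ are antisymmetric. As in \cite{Sch10}, let
$P_n$ minimize $\int_{B_3}|\prt P+A_nP|^2$ over $H^1(B_3;SO(m))$, where the norm is Euclidean. A
minimizer exists by the direct method. Put
\[
\omega_n:=P_n^T(\prt P_n+A_nP_n),
\]
which is also antisymmetric. Comparison with $P=I$ gives
\begin{equation}\label{eq:gauge}
\|\omega_n\|_{L^2(B_3)}+\|\prt P_n\|_{L^2(B_3)}\le C\sqrt E .
\end{equation}
The variations $P_ne^{\tau Z}$, with $Z$ antisymmetric and smooth up to the boundary, give
$\int_{B_3}\langle\omega_{n,\alpha},\prt_\alpha Z\rangle=0$. Hence each entry $\omega_n^{ij}$, extended
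by zero, is a vector field on $\RR^D$ with zero Euclidean divergence.

We may assume that $P_n\to P$ and $\chi_n\to\chi$, weakly in $H^1(B_3)$ and almost everywhere. Then
$\chi$ satisfies \eqref{eq:chi}, and $\omega_n\wto\omega:=P^T(\prt P+AP)$, where $A$ is formed from $u$
as $A_n$ is from $u_n$. Moreover
\begin{equation}\label{eq:omL1}
\omega_n\to\omega\qquad\text{in }L^1(B_2).
\end{equation}
To see this, note that $\omega_n^{ij}$ is a finite sum of terms $p\,\prt q$ with $p$ and $q$ bounded in
$H^1\cap L^\infty$. Its curl is a sum of terms $\prt p\wedge\prt q$, and so is bounded in $L^1$. After
multiplication by a fixed cutoff, $\omega_n^{ij}$ therefore has compact support, with divergence and
curl bounded in $L^1$. It is recovered from these by convolution with fixed locally integrable kernels,
so it is precompact in $L^1$ by the Kolmogorov--Riesz theorem.

\emph{Step 5: the equation in the gauge.} We write $X_n\approx Y$ to mean that
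$\limsup|X_n-Y|\le C\delta E+C_\delta\sqrt{Ek}$. Set
\[
\psi_n:=\xi\chi_nP^Tb,\qquad \zeta_n:=\Pi_nP_n\psi_n .
\]
By \eqref{eq:near}, these functions and their derivatives vanish almost everywhere on the set where
$\dist(u_n,N)>\delta$. Elsewhere \eqref{eq:tube} gives $\Pi_n(\prt\Pi_n)\Pi_n=0$. Hence
$\Pi_nA_n=\Pi_n\prt\Pi_n$ and $(I-\Pi_n)\prt\Pi_n=(\prt\Pi_n)\Pi_n$ there. Substituting
$\prt P_n=P_n\omega_n-A_nP_n$, we find that
\[
\prt\zeta_n=\Pi_nP_n(\prt\psi_n+\omega_n\psi_n)+(\prt\Pi_n)\zeta_n ,
\]
and that the last term is normal to $N$ at $\pi(u_n)$. The equation $R_{u_n,f_n}(P_n\psi_n)=0$ therefore
becomes $I_n+T_n+S_n=0$, where
\begin{gather*}
I_n:=\int\prt^\alpha u_n\cdot\Pi_nP_n\prt_\alpha\psi_n-f_n\cdot\zeta_n,\qquad
T_n:=\int\prt^\alpha u_n\cdot\Pi_nP_n\omega_{n,\alpha}\psi_n,\\
S_n:=\int\prt^\alpha w_n\cdot(\prt_\alpha\Pi_n)\zeta_n,\qquad w_n:=\nabla F(u_n).
\end{gather*}
In $S_n$ we used that $\prt u_n-\prt w_n=\prt(\pi(u_n))$ is tangent. The same calculation for the
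$N$-valued map $u$, with $\psi:=\xi\chi P^Tb$, gives
\begin{equation}\label{eq:limid}
R_{u,f}(\xi\chi b)=I+T,
\end{equation}
where $I$ and $T$ are the integrals $I_n$ and $T_n$ with the index $n$ deleted.

If $\eps_n=0$ then $S_n=0$. Otherwise $\Box u_n\in L^2_{\rm loc}$, and mollification justifies the chain
rule
\[
\Box\Pi_n=\Pi'(u_n)[f_n-\eps_n^{-2}w_n]-\Pi''(u_n)[\prt^\alpha u_n,\prt_\alpha u_n].
\]
Where $\zeta_n\ne0$, the large term vanishes by \eqref{eq:tube}. Integrating by parts,
\[
|S_n|=\Big|\int w_n\cdot(\Box\Pi_n)\zeta_n-w_n\cdot(\prt_\alpha\Pi_n)\prt^\alpha\zeta_n\Big|
\le C\int_{\{\zeta_n\neq0\}}|w_n|\big(|f_n|+|\prt u_n|^2+|\prt u_n||\prt\zeta_n|\big).
\]
On this set $|w_n|\le\delta$ and
$|\prt\zeta_n|\le C(|\prt u_n|+|\prt P_n|+|\prt P|+|\prt\chi_n|+|\prt\xi|)$. The terms containing $f_n$
or $\prt\xi$ tend to zero, because $w_n\to0$ in $L^2$. The others are bounded using \eqref{eq:chi} and
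\eqref{eq:gauge}. Hence $S_n\approx0$.

\emph{Step 6: passage to the limit.} In $I_n$ and $I$, the terms in which the derivative falls on
$\chi_n$ or $\chi$ are at most $C_\delta\sqrt{Ek}$ by \eqref{eq:chi}. The other terms of $I_n$ converge
to those of $I$. Thus $I_n\approx I$.

Where $\psi_n\ne0$ we have $\prt u_n=\prt u+\prt v_n$. The part of $T_n$ containing $\prt u$ converges
to $T$. The remaining part is $T_n'-2T_n''$, where
\[
T_n':=\sum_{\alpha=0}^d\int\prt_\alpha v_n\cdot\Pi_nP_n\omega_{n,\alpha}\psi_n,\qquad
T_n'':=\int\prt_tv_n\cdot\Pi_nP_n\omega_{n,0}\psi_n .
\]

Almost everywhere on $\{\chi_n\ne0\}$ we have $\xi\,\prt v_n=\prt h_n-v_n\prt\xi$, and the contribution
of $v_n\prt\xi$ to $T_n'$ tends to zero. Up to $o(1)$, therefore, $T_n'$ is the sum over $i,j,l$ of
\[
\int G\;\omega_n^{ij}\cdot\prt h_n^l=-\int h_n^l\;\omega_n^{ij}\cdot\prt G,\qquad
G:=\chi_n(\Pi_nP_n)_{li}(P^Tb)_j .
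\]
Here $\|\prt G\|_{L^2(B_3)}\le C\sqrt E+C_\delta\sqrt k$. After subtracting its mean, $G$ extends to
$\RR^D$ with a comparable gradient norm. So \eqref{eq:clms}, \eqref{eq:hbmo} and \eqref{eq:gauge} give
$T_n'\approx0$.

In $T_n''$ write $\omega_n=\omega+(\omega_n-\omega)$. The first part tends to zero because
$\prt_tv_n\wto0$. Since $|\prt_tv_n|\le C(L+\sqrt{g_n})$, the second part is at most
$CL\|\omega_n-\omega\|_{L^1(B_2)}+C\sqrt{Ek}$. By \eqref{eq:omL1}, $T_n''\approx0$.

Combining these estimates with \eqref{eq:limid} gives
$|R_{u,f}(\xi\chi b)|\le C\delta E+C_\delta\sqrt{Ek}$. It remains to remove $\chi$. By \eqref{eq:R},
\eqref{eq:chi} and the inequality $|\prt u|^2\le L|\prt u|+g_n$,
\[
|R_{u,f}(\xi(1-\chi)b)|\le C\int_{B_2}|\prt u||\prt\chi|+(1-\chi)\big(|\prt u|+|\prt u|^2+|f|\big)
\le C_\delta\sqrt{Ek}+Ck .
\]
Adding the last two estimates proves \eqref{eq:loc}.
\end{proof}

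\subsection{Theorem and proof}
Under Assumption~\ref{as:seq} we pass to a subsequence for which the weak-$*$ limits $\kappa_K$ in
\eqref{eq:kappa} exist for all $K\in\mathbb N$. They decrease to a Radon measure $\kappa$. If the
functions $|\prt_tu_n|^2$ are locally equi-integrable then $\kappa=0$.

\begin{theorem}\label{thm:main}
Let $N$ be any closed manifold, and let Assumption~\ref{as:seq} hold. Then the distribution $R_{u,f}$
is an $\RR^m$-valued Radon measure $\mu$. It is absolutely continuous with respect to $\kappa$, and
$|\mu|$ vanishes on every Borel set of $\sigma$-finite $\cH^{d-1}$ measure.

In particular, $u$ is a weak wave map with force $f$ if the functions $|\prt_tu_n|^2$ are locally
equi-integrable, or more generally if $\kappa$ is carried by a set of $\sigma$-finite $\cH^{d-1}$
measure.
\end{theorem}

\begin{proof}
Pass to a further subsequence for which $u_n\to u$ almost everywhere and $(1+e_n+|f_n|^2)\,dz$ converges
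weakly-$*$ to a measure $\nu$. For $\varphi\in C_c^\infty$, the terms of $R_{u_n,f_n}(\varphi)=0$ that
contain $\prt\varphi$ or $f_n$ converge. Hence
\begin{equation}\label{eq:defect}
R_{u,f}(\varphi)=\lim_n\int\varphi\cdot
\big(\prt_\alpha(\Pi(u))\,\prt^\alpha u-\prt_\alpha(\Pi(u_n))\,\prt^\alpha u_n\big).
\end{equation}
This is bounded by $C\int|\varphi|\,d\nu$. So $R_{u,f}$ is a measure $\mu=q\nu$ with $q$ bounded.

A compact set $S$ with $\cH^{D-2}(S)<\infty$ has zero $H^1$ capacity \cite[\S4.7]{EG92}. Thus there are
$\varphi_j\in C_c^\infty(\Omega;[0,1])$ that equal one on $S$, have supports shrinking to $S$, and tend
to zero in $H^1$. By \eqref{eq:R},
\[
b\cdot\mu(S)=\lim_jR_{u,f}(\varphi_jb)=0\qquad\text{for every }b\in\RR^m .
\]
Since $D-2=d-1$, inner regularity shows that $|\mu|$ vanishes on Borel sets of $\sigma$-finite
$\cH^{d-1}$ measure. By the Vitali covering lemma, one such set is
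\[
\Sigma:=\Big\{z:\ \limsup_{r\to0}r^{2-D}\nu(B_r(z))>0\Big\}.
\]

Write $\kappa_K+|\prt u|^2\one_{\{|\prt u|>K\}}\,dz=\ell_K\nu$. Then $0\le\ell_K\le4$, and $\ell_K$
decreases to $d\kappa/d\nu$ almost everywhere with respect to $\nu$. By the Besicovitch differentiation
theorem, $\nu$-almost every point is a Lebesgue point of $q$ and of every $\ell_K$. Let
$z_0\notin\Sigma$ be such a point. There are radii $r\to0$ for which
\begin{equation}\label{eq:doub}
\nu(B_{8r}(z_0))\le9^D\nu(B_r(z_0)),
\end{equation}
since otherwise iteration would contradict $\nu\ge dz$.

Fix $\delta$ and $K$. For such a radius $r\le1$ consider the admissible triples
\[
\big(u_n(z_0+r\,\cdot),\ \eps_n/r,\ r^2f_n(z_0+r\,\cdot)\big).
\]
For large $n$ they satisfy the two integral bounds of Lemma~\ref{lem:loc} with
\[
L=Kr,\qquad E=2r^{2-D}\nu(B_{8r}(z_0)),\qquad k=2r^{2-D}\int_{B_{8r}(z_0)}(\ell_K+Cr)\,d\nu .
\]
When $r$ is small, $L\le\eta$, and also $E\le\eta$ because $z_0\notin\Sigma$. The left side of
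\eqref{eq:loc} is
\[
r^{2-D}\Big|\int\xi\Big(\frac{z-z_0}r\Big)\,b\cdot q\,d\nu\Big| .
\]
Choose $b$ parallel to $q(z_0)$, divide by $E$, and let $r\to0$ along the radii in \eqref{eq:doub}. This
gives
\[
|q(z_0)|\le C\delta+C_\delta\sqrt{\ell_K(z_0)} .
\]
Letting $K\to\infty$ and then $\delta\to0$ shows that $q=0$ at $\nu$-almost every point outside $\Sigma$
at which $d\kappa/d\nu=0$. Since $|\mu|(\Sigma)=0$, it follows that $\mu\ll\kappa$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Assumption~\ref{as:seq} and the functional $R_{u,f}$ are Lorentz invariant. Hence $\prt_t$ may be
replaced in \eqref{eq:kappa} by the derivative along any constant timelike vector.
\item The conservation laws \eqref{eq:cons} enter only through Lemma~\ref{lem:mono}.
\item We do not show that the set where $\chi_n<1$ carries little energy. Only its capacity matters,
because the cutoff enters the equation through \eqref{eq:chi}. Removing sets of small capacity is a
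familiar device for elliptic problems; see \cite{Frh82}.
\end{enumerate}
\end{remark}

\section{Convergence}

\subsection{The Cauchy problem}
Let $u_0:\RR^d\to N$ satisfy $\nabla u_0\in L^2$, and let $u_1\in L^2$ be tangent to $N$ at $u_0$. Write
\[
\cE(t):=\tfrac12\|\prt u(t)\|_{L^2}^2,\qquad \cE_0:=\tfrac12\|u_1\|_{L^2}^2+\tfrac12\|\nabla u_0\|_{L^2}^2 .
\]
We say that $u$ \emph{attains the data} if $u(t)-u_0\to0$ in $H^1$ and $u_t(t)\to u_1$ in $L^2$, as
$t\to0$ outside a null set. We begin with a lemma which says that a map with bounded velocity can lose
energy only through the work of the force $R_{u,0}$.

\begin{lemma}\label{lem:work}
Let $u:(0,T)\times\RR^d\to N$ have bounded energy, and suppose that $|u_t|\le K(t)$ with $K\in L^1(0,T)$.
Suppose that $R_{u,0}=g+\mu$ for finite measures $g$ and $\mu$, where the time marginal of $|\mu|$ is at
most $\beta(t)\,dt$ with $\beta$ bounded. Assume that either $g=0$ or $K$ is continuous. Then for almost
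all $s<t$,
\begin{equation}\label{eq:work}
\cE(t)\ge\cE(s)-\int_{(s,t)\times\RR^d}K\,d|g|-\int_s^tK\beta .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pi(u)\prt u=\prt u$, formula \eqref{eq:R} says that
\[
\Box u=g+\mu+\mathcal N,\qquad \mathcal N:=-\prt_\alpha(\Pi(u))\,\prt^\alpha u\in L^\infty_tL^1_x .
\]
The vector $\mathcal N$ is normal to $N$, so $\mathcal N\cdot u_t=0$. Let a superscript $h$ denote
space-time convolution with an even, nonnegative mollifier of width $h$. For
$0\le\zeta\in C_c^\infty(0,T)$, test the equation with $\varphi_h:=(\zeta u_t^h)^h$. This is justified by
a spatial cutoff, since $\varphi_h$ is smooth, bounded and in $H^1$. The left side is
$-\frac12\int\zeta'\|\prt u^h\|_{L^2}^2\,dt$, which tends to $-\int\zeta'\cE\,dt$.

On the right side, $\varphi_h\to\zeta u_t$ almost everywhere and $|\varphi_h|\le(\zeta K^h)^h$. This
majorant depends only on $t$. It tends to $\zeta K$ in $L^1(0,T)$, and uniformly if $K$ is continuous.
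Hence $\int\mathcal N\cdot\varphi_h\to0$ by dominated convergence with convergent majorants, and
\[
-\int\zeta'\cE\,dt\ge-\int\zeta K\,d|g|-\int\zeta K\beta\,dt .
\]
Letting $\zeta$ increase to the indicator function of $(s,t)$ gives \eqref{eq:work}.
\end{proof}

The nonlinearity in \eqref{eq:gl} is globally Lipschitz and vanishes on $N$. So for $f=0$ there is a
unique global solution with data $(u_0,u_1)$ and $u-u_0\in C(H^1)\cap C^1(L^2)$, and it conserves energy.

\begin{theorem}\label{thm:cauchy}
Let $u_n$ be these solutions for a sequence $\eps_n\to0$. A subsequence converges weakly in
$H^1_{\rm loc}$ to an $N$-valued map $u$ that attains the data and satisfies $\cE\le\cE_0$. The limit is a
weak wave map on $(0,T)\times\RR^d$ if either of the following holds there:
\begin{enumerate}
\item the measure $\kappa$ is carried by a set of $\sigma$-finite $\cH^{d-1}$ measure;
\item $u_t\in L^1(0,T;L^\infty)$.
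\end{enumerate}
In the second case $\cE=\cE_0$ almost everywhere on $(0,T)$, and $\prt u_n\to\prt u$ strongly in
$L^2((0,T)\times\RR^d)$.
\end{theorem}

The second condition can be enforced by a friction that acts only at very high speeds.

\begin{theorem}\label{thm:limit}
Let $M>0$ and $K(t):=M(1+t^{-1/2})$. For every closed $N$ and all data $(u_0,u_1)$ as above, there is a
map $u:(0,\infty)\times\RR^d\to N$ that attains the data and satisfies $|u_t|\le K(t)$, for which
$R_{u,0}$ is a measure $g$ and
\begin{equation}\label{eq:balance}
\cE(t)+\int_{(0,t)\times\RR^d}K\,d|g|=\cE_0\qquad\text{for almost every }t>0 .
\end{equation}
In particular the total mass of $g$ is at most $\cE_0/M$.
\end{theorem}

For a smooth map, \eqref{eq:balance} says that $g\cdot u_t=-K|g|$. It is therefore the weak form of the
statement that \eqref{eq:wm} holds where $|u_t|<K$, and that the force opposes the velocity where
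$|u_t|=K$.

\begin{proof}[Proof of Theorems~\ref{thm:cauchy} and~\ref{thm:limit}]
Solve \eqref{eq:gl} with $\eps=\eps_n\to0$ and $f=f_n$. For Theorem~\ref{thm:cauchy} take $f_n=0$, and
read all terms containing $f_n$ or $g$ below as zero. For Theorem~\ref{thm:limit} take
\[
f_n:=-n\,\big(|\prt_tu_n|-K(t)\big)_+\frac{\prt_tu_n}{|\prt_tu_n|},
\]
which is a globally Lipschitz function of $\prt_tu_n$. In both cases the solution is global and
\begin{equation}\label{eq:en}
\int e_n(t)\,dx+\int_0^t\!\!\int|f_n||\prt_tu_n|=\cE_0,\qquad |f_n||\prt_tu_n|\ge K|f_n| .
\end{equation}
Along a subsequence, $u_n\to u$ in $C_{\rm loc}(L^2_{\rm loc})$ and almost everywhere,
$\prt u_n\to\prt u$ weakly-$*$ in $L^\infty L^2$, and $\Pi(u_n)f_n\to g$ weakly-$*$ as measures on
$(0,\infty)\times\RR^d$. The limit $u$ is $N$-valued and $\cE\le\cE_0$. For Theorem~\ref{thm:limit},
\eqref{eq:en} also gives $\iint(|\prt_tu_n|-K)_+^2\le\cE_0/n$, so that $|u_t|\le K$.

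For $\varphi\in C_c^\infty(\RR^d)$, the equation $R_{u_n,f_n}=0$ and \eqref{eq:en} give
\[
\Big|\int\big(\Pi(u_n)\prt_tu_n(t)-u_1\big)\cdot\varphi\,dx\Big|
\le C_\varphi\Big(t+\int_0^t\!\!\int|f_n|\Big)\le C_\varphi'\,(t+\sqrt t),
\]
uniformly in $n$. Since $\Pi(u)u_t=u_t$, it follows that $u_t(t)\wto u_1$ as $t\to0$. Also
$\|u(t)-u_0\|_{L^2}\le t\sqrt{2\cE_0}$, so $\nabla u(t)\wto\nabla u_0$. Because $\cE\le\cE_0$, both limits
are strong. Thus $u$ attains the data. Case (1) of Theorem~\ref{thm:cauchy} now follows from
Theorem~\ref{thm:main}.

In case (2) put $K(t)=\|u_t(t)\|_{L^\infty}$. We treat this case together with Theorem~\ref{thm:limit},
by bounding the error in the equation in terms of the lost energy, as in the theory of measure-valued
solutions \cite{BDS11}. Set
\[
\Lambda(t):=\cE_0-\cE(t)-\int_{(0,t)\times\RR^d}K\,d|g| .
\]
For continuous $\zeta(t)\ge0$ with bounded support, weak convergence, \eqref{eq:en} and Fatou's lemma give
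\begin{equation}\label{eq:lost}
\limsup_n\frac12\iint\zeta\,|\prt(u_n-u)|^2
\le\limsup_n\int\zeta\Big(\int e_n\,dx-\cE\Big)dt\le\int\zeta\Lambda\,dt .
\end{equation}
In particular $0\le\Lambda\le\cE_0$.

The distribution $\mu:=R_{u,0}-g$ is given by the right side of \eqref{eq:defect}. Substitute
$\prt u_n=\prt u+\prt(u_n-u)$ there. Only the term that is quadratic in $\prt(u_n-u)$ survives in the
limit. So by \eqref{eq:lost}, $\mu$ is a measure and the time marginal of $|\mu|$ is at most
$C\Lambda\,dt$. Lemma~\ref{lem:work}, with $s\to0$, now gives
\[
\Lambda(t)\le C\int_0^tK\Lambda .
\]
Since $K$ is integrable, Gronwall's lemma shows that $\Lambda=0$. Hence $\mu=0$, the energy identities
hold, and \eqref{eq:lost} gives strong convergence.
\end{proof}

\subsection{Vanishing inertia}
For \eqref{eq:two} the hypothesis of Theorem~\ref{thm:main} holds automatically on the fast time scale
$\sqrt\sigma$, on most time intervals. Note that the initial velocity below may be as large as
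$\sigma^{-1/2}$, and that it need not be tangent to $N$.

\begin{theorem}\label{thm:heat}
Let $N$ be any closed manifold, and let $\sigma_n$ and $\eps_n$ be arbitrary positive sequences tending
to zero. Let $u_n$ be the finite-energy solution of \eqref{eq:two} with these parameters, where
$u_n(0)=u_0$ and $\sup_n\sigma_n\|\prt_tu_n(0)\|_{L^2}^2<\infty$. Then a subsequence converges in
$C([0,T];L^2_{\rm loc})$, for every $T$, to a weak solution $u$ of the harmonic map heat flow with
$u(0)=u_0$. That is, $u$ is $N$-valued, $\nabla u\in L^\infty L^2$, $u_t\in L^2L^2$, and
\begin{equation}\label{eq:heat}
\int u_t\cdot\Pi(u)\varphi+\nabla u\cdot\nabla\big(\Pi(u)\varphi\big)\,dx=0
\end{equation}
for every $\varphi\in C_c^\infty(\RR^d;\RR^m)$ and almost every $t>0$.
\end{theorem}

\begin{proof}
Here constants may depend on the data and on $\varphi$. The energy identity gives
\[
\int\Big(\frac{\sigma_n}2|\prt_tu_n|^2+\frac12|\nabla u_n|^2+\frac{F(u_n)}{\eps_n^2}\Big)(t)\,dx
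+\int_0^t\!\!\int|\prt_tu_n|^2\le C .
\]
By Ascoli's theorem a subsequence converges as stated, and $\prt_tu_n\wto u_t$ in $L^2L^2$. Only
\eqref{eq:heat} remains to be proved.

For $t>0$ and $(s,x)\in(0,1)\times\RR^d$ define
\[
u_n^t(s,x):=u_n(t+\sqrt{\sigma_n}\,s,x),\qquad f_n^t(s,x):=-(\prt_tu_n)(t+\sqrt{\sigma_n}\,s,x),
\]
and let $a_n(t):=\|f_n^t\|_{L^2}^2$. The triples $(u_n^t,\eps_n,f_n^t)$ are admissible and have bounded
energy. The maps $u_n^t$ converge weakly in $H^1_{\rm loc}$ to the map $u(t,\cdot)$, which does not
depend on $s$. Moreover
\[
\|\prt_su_n^t\|_{L^2}^2=\sigma_na_n(t),\qquad\int_0^\infty a_n\,dt\le C .
\]
Fix $\theta\in C_c^\infty(0,1)$ with integral one, and set
\[
r_n(t):=\int\nabla u(t)\cdot\nabla\big(\Pi(u(t))\varphi\big)\,dx
-\iint\theta(s)\,f_n^t\cdot\Pi(u(t))\varphi\,dx\,ds .
\]
Then $|r_n|\le C(1+\sqrt{a_n})$.

Fix $t$, and consider any subsequence on which $a_n(t)$ is bounded. Along a further subsequence $f_n^t$
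converges weakly in $L^2$, while $\prt_su_n^t\to0$ strongly in $L^2$. Theorem~\ref{thm:main}, with the
test function $\theta\varphi$, shows that $r_n(t)\to0$ along that subsequence. Hence
$r_n\one_{\{a_n\le A\}}\to0$ pointwise and boundedly, for every $A\ge1$. On the other hand
\[
\int_{\{a_n>A\}}|r_n|\,dt\le CA^{-1/2}\int a_n\,dt\le CA^{-1/2}.
\]
It follows that $r_n\to0$ in $L^1(0,T)$ for every $T$. Finally, as functions of $(t,x)$, the averages
$\int\theta(s)f_n^t\,ds$ converge weakly in $L^2$ to $-u_t$. So the weak limit of $r_n$ is the left side
of \eqref{eq:heat}, which therefore vanishes.
\end{proof}

\end{document}
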